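# The exact resonance set for unbounded solutions of evolution equations, and Loomis' theorem beyond countable spectra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basit and Pryde proved, under nine hypotheses, that the reduced spectrum of a solution of $B\phi=A\phi+\psi$ lies in $\theta^{-1}(\sigma(A))$, where $\theta$ is the symbol of $B$. We remove three of these hypotheses and allow any closed operator $A$. For the standard function classes we replace $\sigma(A)$ by the approximate point spectrum, and show that the resulting set is exact for each individual equation. In spaces of finite cotype we prove the converse of the associated Tauberian theorem. Finally, we determine the weights for which countability of the spectrum is necessary in the weighted Loomis theorem. For $(1+|t|)^\alpha$ it is necessary if and only if $\alpha$ is an integer.

## 1. Introduction

### 1.1 Setting

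Let $G$ be a σ-compact locally compact abelian group with dual $\Gamma$, and let $X\ne\{0\}$ be a complex Banach space. (Reduced spectra are defined in [BP] on compactly generated groups, which are σ-compact.) Let $w:G\to[1,\infty)$ be continuous, symmetric and submultiplicative, with $\sum_n n^{-2}\log w(nt)<\infty$ for all $t$. Write $u_h=u(\cdot+h)$ and $\Delta_hu=u_h-u$. We use the following spaces.

- $BC_w(X)$ consists of the continuous $u:G\to X$ with $\|u\|=\sup_t\|u(t)\|/w(t)<\infty$.
- $BUC_w(X)$ is the subspace on which translation is norm continuous, and $C_{w,0}(X)=wC_0(G,X)$.
- $P_w(X)$ consists of the polynomials in $BC_w(X)$, that is, the $p$ with $\Delta_h^np=0$ for some $n$ and all $h$.
- $AP_w(X)$ is the closed span of the functions $\gamma p$, with $\gamma\in\Gamma$ and $p\in P_w(X)$.
- $AAP_w(X)$ is the closure of $AP_w(X)+C_{w,0}(X)$.
- $\mathcal K$ consists of the $f\in L^1_w(G)$ whose transform $\hat f(\gamma)=\int f\bar\gamma$ has compact support.

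A *class* is a closed translation-invariant subspace $\mathcal F\subset BUC_w(X)$. The *reduced spectrum* of $u\in BC_w(X)$ is
$$\operatorname{sp}_{\mathcal F}u=\{\gamma:\hat f(\gamma)=0\text{ whenever }f\in L^1_w\text{ and }f*u\in\mathcal F\}.$$
Put $\operatorname{sp}u=\operatorname{sp}_{\{0\}}u$. A class $\mathcal F_J$ on a subsemigroup $J$, as in [BP], is covered by taking $\mathcal F=\{u:u|_J\in\mathcal F_J\}$. This is translation invariant by [BP, (5.2)].

We study the equation
$$B\phi=A\phi+\psi. \tag{1}$$
Here $A$ is any closed operator in $X$, and the linear map $B:D(B)\to C(G,X)$ satisfies conditions (8.3)–(8.5) of [BP]:

- **(B1)** $D(B)\subset BUC_w(X)$ contains all trigonometric polynomials.
- **(B2)** Suppose $(u_n)\subset D(B)$ and $(Bu_n)$ are bounded in $BC_w(X)$ and converge locally uniformly to $u\in BUC_w(X)$ and $v$, respectively. Then $u\in D(B)$ and $Bu=v$.
- **(B3)** $B(\gamma x)=\theta(\gamma)\gamma x$ for a continuous function $\theta:\Gamma\to\mathbb C$.

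Given $\psi\in BC_w(X)$, we call $\phi\in BC_w(X)$ a *solution* if the pair $f*\phi$, $f*\psi$ satisfies (1) pointwise for every $f\in\mathcal K$. The solutions in [BP] have this property, by their hypothesis (8.6), $B(f*\phi)=f*B\phi$, and the closedness of $A$. All solutions constructed below also satisfy (1) pointwise.

Some results use the following assumption. On noncompact groups it is equivalent to the standing assumptions (2.1)–(2.3) of [BP].

**(W)** $G$ is not compact; $w=1$ or $1/w\in C_0(G)$; and $w(t+h)/w(t)\to1$ as $t\to\infty$, locally uniformly in $h$.

For a finitely supported probability measure $\mu$ on $G$, put $M^\gamma_\mu u=\sum_h\mu(h)\overline{\gamma(h)}\,u_h$. We call $u\in BUC_w(X)$ *null at $\gamma$* if $\inf_\mu\|M_\mu^\gamma(u/w)\|_\infty=0$. We call it *ergodic at $\gamma$* if $u-\gamma p$ is null at $\gamma$ for some $p\in P_w(X)$. These are the conditions $\gamma^{-1}u\in E^0_w$ and $\gamma^{-1}u\in E_w$ of [BP]. *Totally* means at every $\gamma$.

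A closed set is *scattered* if it has no nonempty perfect subset. In $\mathbb R^d$ or $\mathbb T^d$ this means countable.

### 1.2 Previous results

The main theorem of Basit and Pryde [BP, Theorem 8.3] states that
$$\psi\in\mathcal F\ \Longrightarrow\ \operatorname{sp}_{\mathcal F}\phi\subset\theta^{-1}(\sigma(A)).$$
Besides the hypotheses above and invariance of $\mathcal F$ under the resolvents of $A$, it assumes:

- that $A$ is densely defined with nonempty resolvent set (8.2);
- an approximation property of $B$ (8.7);
- that $(\theta-A)^{-1}$ is locally the transform of an operator-valued $L^1_w$ kernel (8.9);
- a compatibility condition between $B$ and $\mathcal F$ (8.10).

In their applications, (8.9) is verified only for weights of polynomial growth. For such weights they also extend Loomis' theorem [L]: a totally ergodic function with scattered spectrum lies in $AP_w$ [BP, Corollary 6.8].

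For bounded solutions of $\phi'=A\phi+\psi$ with $A$ closed, the inclusion is in [BG, Theorem 4.3], again with the full spectrum; see [Ba] for earlier spectral criteria. The approximate point spectrum is familiar in the homogeneous case of bounded complete trajectories; cf. [V2].

The weighted stability theorems of [V1, BY, KL, ML] assume countable spectrum. In the bounded case, every uncountable closed set carries a counterexample [AB, Example 2.5(a)]. Converse results for a fixed operator, formulated through ultrapowers, are in [NR, Y]. Recently, [CNV] characterized stability of bounded semigroups by a pseudofunction spectrum. That paper allows uncountable exceptional sets, under range conditions stronger than ergodicity.

### 1.3 New results

Define the *approximate resonance set*
$$\mathcal R=\theta^{-1}(\sigma_{ap}(A)),\qquad \sigma_{ap}(A)=\Big\{\lambda:\inf_{x\in D(A),\,\|x\|=1}\|(\lambda-A)x\|=0\Big\}.$$

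A class is *natural* if it belongs to a family of classes $\mathcal F(Y)$, one for each Banach space $Y$, with two properties:

- bounded operators $Y\to Z$ map $\mathcal F(Y)$ into $\mathcal F(Z)$;
- $\mathcal F(Y)=\mathcal F(Z)\cap BUC_w(Y)$ whenever $Y$ is a closed subspace of $Z$.

Examples are $\{0\}$, $C_{w,0}$ and its versions on subsemigroups, and, for $w=1$, the almost periodic and the Eberlein weakly almost periodic functions.

Under (W), we show in Section 4 that $AAP_w=AP_w$ for unbounded $w$, and that $AAP_w$ is natural if $\dim P_w(\mathbb C)<\infty$. The latter condition holds for polynomial growth on compactly generated groups [BP, Proposition 3.7].

**Theorem 1.** *Assume (B1)–(B3), and let $A$ be closed.*

**(a)** *For each $f\in\mathcal K$ there is $f^\theta\in\mathcal K$ with transform $\theta\hat f$. For all $u\in BC_w(X)$ we have $f*u\in D(B)$ and $B(f*u)=f^\theta*u$.*

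**(b)** *If the class $\mathcal F$ is invariant under the resolvents of $A$, every solution satisfies $\operatorname{sp}_{\mathcal F}\phi\subset\theta^{-1}(\sigma(A))\cup\operatorname{sp}_{\mathcal F}\psi$.*

**(c)** *If $\mathcal F$ is natural, every solution satisfies*
$$\operatorname{sp}_{\mathcal F}\phi\subset\mathcal R\cup\operatorname{sp}_{\mathcal F}\psi .$$

**(d)** *Assume (W). Let $\mathcal F=C_{w,0}(X)$, or let $\mathcal F=AAP_w(X)$ with $\dim P_w(\mathbb C)<\infty$. Every singleton in $\mathcal R$ equals $\operatorname{sp}_{\mathcal F}\phi$ for a solution $\phi\in BUC_w(X)$ with $\psi\in C_{w,0}(X)$. If $G$ is metrizable, so does every closed subset of $\mathcal R$.*

Part (b) is [BP, Theorem 8.3] without the four assumptions listed above. In particular, the restriction to polynomial growth disappears from [BP, Theorems 9.4, 10.3, 12.3]. Parts (c) and (d) identify the optimal set.

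The gain in (c) can be maximal. Consider $\phi(n+1)=A\phi(n)+\psi(n)$, where $A$ is twice the unilateral shift on $\ell^2$. Then $\theta^{-1}(\sigma(A))=\Gamma$, whereas $\mathcal R=\emptyset$.

**Theorem 2.** *Assume (W) and (B1)–(B3). Consider the following statements, the third only when $\dim P_w(\mathbb C)<\infty$.*

1. *$\mathcal R$ is scattered.*
2. *Every totally null solution with $\psi\in C_{w,0}(X)$ lies in $C_{w,0}(X)$.*
3. *Every totally ergodic solution with $\psi\in AAP_w(X)$ lies in $AAP_w(X)$.*

*The first implies the others. If $X$ has finite cotype, for instance $X=L^p$ with $1\le p<\infty$, they are equivalent. The equivalence can fail for $X=C(\mathbb T)$.*

Call a closed set $E\subset\Gamma$ a *Loomis set* if, for every $X$, each totally ergodic $\phi\in BUC_w(X)$ with $\operatorname{sp}\phi\subset E$ lies in $AP_w(X)$. By Theorem 1(c), if $\mathcal R\cup\operatorname{sp}\psi$ lies in a Loomis set, then every totally ergodic solution of (1) is $w$-almost periodic.

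**Theorem 3.** *Assume (W), with $w$ unbounded, and put $\mathcal P=\{u\in BC_w(\mathbb C):\operatorname{sp}u\subset\{1\}\}$. Every scattered set is a Loomis set, and the following dichotomy holds.*

**(a)** *If $\mathcal P\not\subset C_{w,0}$, there are no other Loomis sets.*

**(b)** *If $\mathcal P\subset C_{w,0}$, every closed non-scattered set contains a Cantor set that is a Loomis set.*

For $w=(1+|t|)^\alpha$ on $\mathbb R^d$ or $\mathbb Z^d$, the space $\mathcal P$ consists of the polynomials of degree at most $\alpha$. So (b) occurs exactly when $\alpha$ is not an integer. On the line there is then a sharp criterion in terms of gap lengths.

**Theorem 4.** *Let $G=\mathbb R$ and $w=(1+|t|)^\alpha$, where $\alpha>0$ is not an integer. For a summable sequence $\ell_k>0$, the following are equivalent.*

1. *Every compact Lebesgue-null set whose bounded complementary intervals have lengths $(\ell_k)$ is a Loomis set.*
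2. $\sup_{r>0}\#\{k:r\le\ell_k\le2r\}<\infty$.

For example, every null Cantor set with gap lengths $2^{-1},2^{-2},\dots$ is a Loomis set for all non-integer $\alpha$ and for no integer $\alpha$.

To my knowledge these theorems are new, except that the sufficiency of scatteredness (Lemma 5) follows a known method. I do not obtain an intrinsic description of all Loomis sets in case (b) of Theorem 3.

## 2. Standard facts

For (F1)–(F3) see [D, RS]; for (F4) see [BN].

**(F1)** $L^1_w$ is a regular Banach algebra with Gelfand spectrum $\Gamma$, and $\mathcal K$ is dense in it. Moreover:

- If $K\subset U$, with $K$ compact and $U$ open, some $f\in\mathcal K$ has $0\le\hat f\le1$, $\hat f=1$ near $K$, and $\operatorname{supp}\hat f\subset U$.
- If $\hat b(\gamma)\neq0$, then $1/\hat b$ agrees near $\gamma$ with an $L^1_w$-transform.
- A compactly supported function that is locally an $L^1_w$-transform is itself one.

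**(F2)** For $u\in BUC_w(X)$, we have $\operatorname{sp}_{\mathcal F}u=\emptyset$ if and only if $u\in\mathcal F$. For $u\in BC_w(X)$, we have $f*u\in BUC_w(X)$ and
$$\operatorname{sp}_{\mathcal F}(f*u)\subset\operatorname{sp}_{\mathcal F}u\cap\operatorname{supp}\hat f.$$
Also $f*u=u$ if $\hat f=1$ near $\operatorname{sp}u$.

Next consider a strongly continuous isometric representation $z\mapsto z_h$ of $G$. Call $z$ a *$\gamma$-eigenvector* if $z_h=\gamma(h)z$ for all $h$; we allow $z=0$.

**(F3)** A vector with spectrum contained in $\{\gamma\}$ is a $\gamma$-eigenvector.

**(F4)** If $z$ has relatively compact orbit, the closure of $\{M^\gamma_\mu z\}_\mu$ contains exactly one $\gamma$-eigenvector $\Pi_\gamma z$. The maps $\Pi_\gamma$ are linear contractions, and $z$ lies in the closed span of the vectors $\Pi_\gamma z$.

Convolution with $f\in L^1_w$ preserves locally uniform convergence of sequences bounded in $BC_w$. This follows by approximating $f$ by compactly supported functions.

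Fix increasing symmetric compact sets $L_n\ni0$ such that every compact subset of $G$ lies in one of them. Fix also an invariant metric on $\Gamma$. Every closed non-scattered subset of $\Gamma$ contains a Cantor set.

## 3. Proof of Theorem 1(a)–(c)

**Part (a).** For $g,k\in L^1_w$ and $x\in X$, let
$$W(g,k,x)=\{(u,v)\in L_w^\infty\times L_w^\infty:(g*u)x\in D(B),\ B((g*u)x)=(k*v)x\},$$
where $L^\infty_w=(L^1_w)^*$.

This subspace is weak\* closed. By the Krein–Šmulian theorem it suffices to consider a bounded net $(u_i,v_i)$ in it that converges weak\* to $(u,v)$. For compact $L$, the set $\{g(t-\cdot):t\in L\}$ is norm compact in $L^1_w$. Hence $g*u_i\to g*u$, and likewise $k*v_i\to k*v$, locally uniformly. Since $G$ is σ-compact, these two convergences also hold along a sequence of indices. Now (B2) applies.

Fix $x\ne0$ and $\gamma_0\in\Gamma$. The weak\* closed space $W=\bigcap_{g\in\mathcal K}W(g,g,x)$ contains every pair $(\gamma,\theta(\gamma)\gamma)$, but not $(0,\gamma_0)$. By Hahn–Banach there are $a,b\in L^1_w$ with
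$$(a*u)(0)=(b*v)(0)\ \text{ on }W,\qquad \hat b(\gamma_0)\ne0.$$
Thus $\hat a=\theta\hat b$. By (F1), $\theta$ is locally an $L^1_w$-transform, and $f^\theta$ exists for all $f\in\mathcal K$.

For each $x$, the space $\{u:(u,u)\in W(f,f^\theta,x)\}$ is weak\* closed and contains all characters. By uniqueness of Fourier transforms it is all of $L^\infty_w$. This proves the formula in (a) for functions with finite-dimensional range.

Approximating $u/w$ on $L_n$ by means of finite partitions of unity shows that any $u\in BC_w(X)$ is a bounded, locally uniform limit of such functions. Another application of (B2) proves (a).

**Parts (b) and (c).** Take $\gamma_0$ outside the right-hand side of the claimed inclusion, and put $\lambda=\theta(\gamma_0)$. In both cases there are a Banach space $Y\supset X$, a class $\mathcal F'\subset BUC_w(Y)$ and a bounded operator $S$ on $Y$ such that
$$\mathcal F'\cap BUC_w(X)=\mathcal F,\qquad S\mathcal F'\subset\mathcal F',\qquad S(\lambda-A)x=x\quad(x\in D(A)).$$

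In (b), take $Y=X$ and $S=(\lambda-A)^{-1}$.

In (c), embed $X$ isometrically in some $Y=\ell^\infty(I)$ and take $\mathcal F'=\mathcal F(Y)$. The inverse of $\lambda-A$ is bounded on the range of $\lambda-A$. Extend it to $S:Y\to Y$ by applying Hahn–Banach in each coordinate.

Choose $g\in\mathcal K$ with $0\le\hat g\le1$ and $\hat g=1$ near $\gamma_0$. Take the support of $\hat g$ so small that $k=\lambda g-g^\theta$ satisfies $\|S\|\sup|\hat k|<1$. By (F1) and the spectral radius formula,
$$\sum_{n\ge1}\|S\|^n\|k^{*n}\|_{L^1_w}<\infty .$$

Choose $f\in\mathcal K$ with $\hat f(\gamma_0)=1$, $g*f=f$, and $\operatorname{supp}\hat f\cap\operatorname{sp}_{\mathcal F}\psi=\emptyset$. Then $f*\psi\in\mathcal F$. For $\xi=f*\phi$, part (a) gives
$$(\lambda-A)\xi=\lambda\xi-B\xi+f*\psi=k*\xi+f*\psi .$$
Applying $S$ and iterating, we obtain
$$\xi=\sum_{n\ge0}S^{n+1}(k^{*n}*f*\psi)\in\mathcal F'.$$
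Since $\xi$ is $X$-valued, $\xi\in\mathcal F$. Hence $\gamma_0\notin\operatorname{sp}_{\mathcal F}\phi$. ∎

*Remark.* Resolvent invariance alone does not give (c). Take $B=0$, let $A$ be the unilateral shift, and let $\mathcal F$ consist of the functions with zero first coordinate. Then $\mathcal R=\emptyset$, but $\phi\equiv e_1\notin\mathcal F$ is a solution with $\psi\equiv-e_2\in\mathcal F$.

## 4. Working modulo $C_{w,0}$

Assume (W) from now on. The quotient $Q(X)=BUC_w(X)/C_{w,0}(X)$ has norm
$$\|[u]\|=\limsup_{t\to\infty}\|u(t)\|/w(t).$$
Translations act isometrically on it. Passing to such an isometric representation is a standard device; cf. [V1, BY, ML].

A function $u$ is null at $\gamma$ if and only if $\inf_\mu\|M^\gamma_\mu[u]\|=0$. Indeed, $M_\mu^\gamma(u/w)-(M^\gamma_\mu u)/w$ lies in $C_0$, and averaging over many distant translates makes a $C_0$ function uniformly small.

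For fixed $\gamma$, write $M^\gamma_\mu\gamma'=m_\mu(\gamma')\gamma'$. Then $|m_\mu|\le1=m_\mu(\gamma)$, and
$$\inf_\mu\sup_K|m_\mu|=0\quad\text{for every compact }K\not\ni\gamma. \tag{2}$$
To see this, note that each $\gamma'\neq\gamma$ has a neighbourhood on which $|m_\mu|<1$ for some $\mu=(\delta_0+\delta_h)/2$. Convolve finitely many such measures and take a high convolution power. It follows that
$$\inf_\mu\int|m_\mu|\,d\nu=0 \tag{3}$$
for every compactly supported atomless probability measure $\nu$ on $\Gamma$.

A polynomial $p\in P_w(X)$ is annihilated by all kernels $\Delta_h^nf$, for some fixed $n$. So $\operatorname{sp}p\subset\{1\}$. By (F2) and (F3), $\gamma p\in BUC_w(X)$ and $[\gamma p]$ is a $\gamma$-eigenvector.

If $w$ is unbounded, the functions $\gamma/w$ span a dense subspace of $C_0(G)$, by uniqueness of Fourier–Stieltjes transforms. Hence $C_{w,0}(X)\subset AP_w(X)=AAP_w(X)$.

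**Lemma 5.** *Let $\mathcal F\supset C_{w,0}(X)$ be a class, and let $\phi\in BUC_w(X)$ have scattered $\operatorname{sp}_{\mathcal F}\phi$. Suppose that for each $\gamma\in\operatorname{sp}_{\mathcal F}\phi$ there is $v\in\mathcal F$ such that $\phi-v$ is null at $\gamma$. Then $\phi\in\mathcal F$.*

*Proof.* Otherwise the reduced spectrum has an isolated point $\gamma$. Choose $f\in\mathcal K$ such that $\hat f(\gamma)=1$ and $\operatorname{supp}\hat f$ meets that spectrum only at $\gamma$. Translations are isometric on $BUC_w(X)/\mathcal F$. By (F3), the image $z$ of $f*\phi$ there is a nonzero $\gamma$-eigenvector. But the hypothesis gives $\|z\|=\inf_\mu\|M_\mu^\gamma z\|=0$. ∎

**Lemma 6.** *(i) A totally null element of $AAP_w(X)$ lies in $C_{w,0}(X)$.*

*(ii) Suppose $\dim P_w(\mathbb C)<\infty$. Let $X$ be a closed subspace of $Y$, and let $u\in AAP_w(Y)$ be $X$-valued. Then $u\in AAP_w(X)$, so $AAP_w$ is natural. If $[u]$ is also a $\gamma$-eigenvector, then $[u]\in[\gamma P_w(X)]$.*

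*Proof.* Elements of $[AAP_w]$ have relatively compact orbits, so (F4) applies. In (i), all $\Pi_\gamma[u]$ vanish, whence $[u]=0$.

In (ii), $Q(X)$ is a closed subspace of $Q(Y)$, and
$$\Pi_\gamma[u]\in Q(X)\cap\overline{[\gamma P_w(Y)]}.$$
Interpolation at finitely many points shows that $P_w(Y)=P_w(\mathbb C)\otimes Y$. Choose polynomials $p_i$ whose images form a basis of $[P_w(\mathbb C)]$.

Applying functionals on $Y$ shows that $\|[\gamma\sum p_iy_i]\|$ is comparable to $\max\|y_i\|$. Thus $[\gamma P_w(Y)]$ is closed. Applying functionals that vanish on $X$ shows that its intersection with $Q(X)$ is $[\gamma P_w(X)]$. So $\Pi_\gamma[u]\in[\gamma P_w(X)]$ for all $\gamma$, and both assertions follow from (F4). ∎

## 5. Constructing resonant solutions

**Lemma 7.** *Fix a compact set $K\subset\Gamma$. Let $\pi_n$ be $D(A)$-valued trigonometric polynomials with frequencies in $K$, such that*
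$$\sup_n(\|\pi_n\|_\infty+\|B\pi_n\|_\infty)<\infty,\qquad\|B\pi_n-A\pi_n\|_\infty\to0 .$$
*Then there is a solution $\phi\in D(B)$ with $A\phi,B\phi\in BUC_w(X)$ and $\psi\in C_{w,0}(X)$. It depends linearly on $(\pi_n)$ and takes values in the closed span of their coefficients. For every finite linear combination $T$ of translations,*
$$\|[\phi]\|\ge\limsup_n\|\pi_n(0)\|,\qquad \|T[\phi]\|\le\limsup_n\|T\pi_n\|_\infty. \tag{4}$$

*Proof.* Choose $\chi_n\in C_c(G)$ with $0\le\chi_n\le1=\chi_n(0)$ and $\|\Delta_h\chi_n\|_\infty\le1/n$ for $h\in L_n$. One can take $\chi_n(t)=|U_n\cap(U_n+t)|/|U_n|$ for suitable compact Følner sets $U_n$.

Choose $t_n$ so that the sets $D_n=t_n+\operatorname{supp}\chi_n+L_n$ are pairwise disjoint and $D_n\cap L_n=\emptyset$. For a uniformly bounded sequence $(v_n)$ of continuous functions, put
$$\Lambda(v_n)=w\sum_n(\chi_nv_n)(\cdot-t_n)\in BC_w(X).$$
Then
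$$\limsup_n\|v_n(0)\|\le\limsup_{t\to\infty}\frac{\|\Lambda(v_n)(t)\|}{w(t)}\le\limsup_n\|v_n\|_\infty. \tag{5}$$

For $h\in L_n$, the function $(\Delta_h\chi_n)(\cdot-t_n)$ is supported in $D_n$ and bounded by $1/n$. Together with (W), this gives
$$\Lambda(v_n)_h-\Lambda((v_n)_h)=o(w)\quad\text{at infinity, locally uniformly in }h.$$
Write $\equiv$ for equality modulo $C_{w,0}$. Integration in $h$ gives $g*\Lambda(v_n)\equiv\Lambda(g*v_n)$, first for $g\in C_c(G)$ and then, by density, for all $g\in L_w^1$.

Take $f\in\mathcal K$ with $\hat f=1$ on $K$, and put $\phi=f*\Lambda(\pi_n)$. By the closedness of $A$ and Theorem 1(a),
$$\phi\equiv\Lambda(\pi_n),\qquad A\phi=f*\Lambda(A\pi_n)\equiv\Lambda(A\pi_n),\qquad B\phi=f^\theta*\Lambda(\pi_n)\equiv\Lambda(B\pi_n).$$
By (5), $\psi=B\phi-A\phi$ lies in $C_{w,0}(X)$, and (4) holds. The formulas for $A\phi$ and $B\phi$ also show that (1) persists after convolution with any element of $\mathcal K$. ∎

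### Proof of Theorem 1(d)

Let $\gamma\in\mathcal R$. Choose unit vectors $x_n\in D(A)$ with $(\theta(\gamma)-A)x_n\to0$, and let $X_0$ be their closed span. For $\Omega\subset\mathbb N$, apply Lemma 7 to $\pi_n=1_\Omega(n)\gamma x_n$ to obtain $\phi_\Omega$.

By (4), each $[\phi_\Omega]$ is a $\gamma$-eigenvector, and $\|[\phi_\Omega-\phi_{\Omega'}]\|\ge1$ whenever $\Omega\triangle\Omega'$ is infinite. These eigenvectors therefore form a nonseparable set.

If $\dim P_w(\mathbb C)<\infty$, the space $[\gamma P_w(X_0)]$ is separable, so Lemma 6(ii) shows that some $\phi_\Omega\notin AAP_w(X)$. In any case $\phi_{\mathbb N}\notin C_{w,0}(X)$. For either choice of $\mathcal F$, we have a solution whose image in $BUC_w(X)/\mathcal F$ is a nonzero $\gamma$-eigenvector. Its reduced spectrum is $\{\gamma\}$.

If $G$ is metrizable, then $\Gamma$ is second countable. Given a nonempty closed $E\subset\mathcal R$, choose a finite or infinite sequence of distinct points $\gamma_j$ dense in $E$. Let $\phi_j$ be corresponding solutions as above, with images $z_j$ modulo $\mathcal F$. Take $c_j>0$ such that
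$$\sum_j c_j(\|\phi_j\|+\|A\phi_j\|+\|B\phi_j\|)<\infty.$$
By (B2), Theorem 1(a) and the closedness of $A$, the sum $\phi=\sum c_j\phi_j$ is a solution with $\psi\in C_{w,0}(X)$.

The image of $g*\phi$ is $\sum c_j\hat g(\gamma_j)z_j$. Averaging and using (2), we see that it vanishes exactly when all $\hat g(\gamma_j)$ vanish. Hence $\operatorname{sp}_{\mathcal F}\phi=E$. ∎

### Proof of Theorem 2

Statement 1 implies 2 and 3 by Theorem 1(c) and Lemmas 5 and 6(ii). Statement 3 implies 2 by Lemma 6(i).

Now suppose that $X$ has finite cotype and that $\mathcal R$ contains a Cantor set $K$. We show that statement 2 fails. By the cotype inequality there is an integer $q$ such that
$$\max_\pm\|\pm y_1\pm\dots\pm y_q\|\ge2\quad\text{for all unit vectors }y_1,\dots,y_q. \tag{6}$$

Partition $K$ into $q$ Cantor sets, partition each of these in the same way, and continue. Index the pieces $K_s$ by finite words $s$ in $q$ letters.

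Fix $n$. For each word $s$ of length $n$, choose $\gamma_s\in K_s$ and a unit vector $x_s\in D(A)$ with $\|(\theta(\gamma_s)-A)x_s\|\le q^{-n}/n$. On scalar families $c=(c_s)_{|s|=n}$ define the norm
$$\|c\|_*=\max_{|z_s|=1}\Big\|\sum_sz_sc_sx_s\Big\| .$$
By convexity, the maximum is unchanged if we allow $|z_s|\le1$. So this norm is monotone in the $|c_s|$. By (6), a sum of $q$ disjointly supported families of norm one has norm at least two.

Start with the coordinate vectors at the leaves of the tree of words. At each other vertex, add the families attached to its children and normalize. The family $c$ obtained at the root has $\|c\|_*=1$. Its restriction to the descendants of any word of length $k\le n$ has norm at most $2^{-k}$. After changing the arguments of the $c_s$, we also have $\|\sum c_sx_s\|=1$.

Put $\pi_n=\sum_sc_s\gamma_sx_s$. Then
$$\|\pi_n\|_\infty=\|\pi_n(0)\|=1,\qquad\|B\pi_n\|_\infty\le\max_K|\theta|,\qquad\|B\pi_n-A\pi_n\|_\infty\le1/n.$$
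Lemma 7 gives a solution $\phi\notin C_{w,0}(X)$ with $\psi\in C_{w,0}(X)$.

Fix $\gamma\in\Gamma$ and $k\ge1$. At most one piece of level $k$ contains $\gamma$. By (2), choose $\mu$ with $|m_\mu|\le2^{-k}$ on all other pieces of that level. For $n\ge k$,
$$\|M^\gamma_\mu\pi_n\|_\infty\le\|(m_\mu(\gamma_s)c_s)_s\|_*\le2^{-k}+2^{-k}.$$
By (4), $\phi$ is totally null. So statement 2 fails.

Finally, take $G=\mathbb Z$, $B\phi=\phi_1$, $X=C(\mathbb T)$ and $(Ax)(\zeta)=\zeta x(\zeta)$. Then $\mathcal R=\Gamma$ is not scattered. Let $\phi\notin C_{w,0}$ be a solution with $\psi\in C_{w,0}$. There are $|t_n|\to\infty$, $\zeta_n\to\zeta$ and $c>0$ with $|\phi(t_n)(\zeta_n)|\ge cw(t_n)$. For each fixed $h$, the equation gives
$$\phi(t_n+h)(\zeta_n)=\zeta^h\phi(t_n)(\zeta_n)+o(w(t_n)).$$
Hence $\|M_\mu^\zeta[\phi]\|\ge c$ for all $\mu$, and $\phi$ is not totally null. So statement 2 holds although statement 1 fails. ∎

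## 6. Proof of Theorem 3

Scattered sets are Loomis sets, by Lemma 5 with $\mathcal F=AP_w(X)$.

### Part (a)

Take $u\in\mathcal P\setminus C_{w,0}$. By (F3), $[u]$ is translation invariant. So there are $s_k\to\infty$ and $c>0$ such that
$$\liminf_k|u(s_k+h)|/w(s_k+h)>c\quad\text{for every }h.$$

For any finite $F\subset\Gamma$ there is a point $t$, outside any prescribed compact set, with
$$|u(t)|\ge cw(t),\qquad|\gamma(t)-1|<\tfrac12\quad(\gamma\in F). \tag{7}$$
Indeed, pass to a subsequence along which $\gamma(s_k)$ converges for each $\gamma\in F$. Then take $t=s_k-s_j$, first with $j$ large and then with $k$ sufficiently large.

Let the closed set $E$ contain a Cantor set. We construct a nested family of nonempty clopen subsets of that Cantor set. At stage $n$, choose two points in each current piece, and choose $t_n\notin L_n$ satisfying (7) for these points. The new pieces are disjoint clopen neighbourhoods of the points, inside the old pieces and of diameter less than $1/n$, on which $|\gamma(t_n)-1|<1/2$.

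The resulting Cantor set $K\subset E$ carries an atomless probability measure $\nu$. Put
$$v(t)=\int\gamma(t)\,d\nu(\gamma),\qquad\phi=uv.$$
Since $\operatorname{sp}(\gamma u)=\{\gamma\}$, Fubini's theorem gives $\operatorname{sp}\phi\subset K$. In particular $\phi\in BUC_w$. Also $|\phi(t_n)|\ge cw(t_n)/2$, so $\phi\notin C_{w,0}$.

By the invariance of $[u]$,
$$\|M^\gamma_\mu[\phi]\|=\|[u\,M_\mu^\gamma v]\|\le\|u\|\int|m_\mu|\,d\nu .$$
Thus $\phi$ is totally null, by (3). Lemma 6(i) gives $\phi\notin AP_w$, so $E$ is not a Loomis set.

### Part (b)

We build a Cantor set by splitting one point at a time, so slowly that at each large time scale only one cluster of frequencies contributes.

A bounded sequence in $BC_w(\mathbb C)$ with spectra in a fixed compact set has a locally uniformly convergent subsequence. Indeed, $u_n=f*u_n$ for a fixed $f$, so the Arzelà–Ascoli theorem applies.

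**Step 1.** *For each $\varepsilon>0$ there is a compact set $C(\varepsilon)$ outside which $|u|\le\frac\varepsilon2\|u\|w$ for all $u\in\mathcal P$.*

Otherwise there are $u_n$ in the unit ball of $\mathcal P$, points $t_n\to\infty$ and $c>0$ with $|u_n(t_n)|\ge2cw(t_n)$. We may assume $u_n\to u\in\mathcal P$ locally uniformly. The functions $v_n=(u_n-u)/w$ lie in $C_0(G)$, are bounded by $2$, and tend to zero locally uniformly. Eventually $|v_n(t_n)|\ge c$.

Pass to a subsequence for which this inequality always holds, and the compact sets $H_n=\{|v_n|\ge2^{-n-1}c\}$ are pairwise disjoint with $H_n\cap L_n=\emptyset$. Then $\sum v_n$ converges boundedly and locally uniformly, and has modulus at least $c/2$ at every $t_n$. So $w\sum v_n\in\mathcal P\setminus C_{w,0}$, a contradiction.

Applying functionals, we conclude that $P_w(X)\subset C_{w,0}(X)$ for every $X$. Hence totally ergodic functions are totally null.

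**Step 2.** *Given $\varepsilon>0$ and a compact $C\subset G$, there is $\delta(\varepsilon,C)>0$ such that*
$$\|u(t)\|\le\varepsilon\|u\|w(t)\qquad(t\in C\setminus C(\varepsilon))$$
*whenever $u\in BC_w(X)$ has spectrum in a closed ball of radius $\delta(\varepsilon,C)$.*

We may assume that $u$ is scalar and that the ball is centred at $1$. A normalized sequence of counterexamples with radii tending to zero would have a subsequence converging uniformly on $C$ to an element of the unit ball of $\mathcal P$. This contradicts Step 1.

**Step 3: the set.** Let $K$ be a Cantor subset of the given closed set. Fix $p:\mathbb N\to\mathbb N$ with $p(n)\le n$ that takes every value infinitely often. Choose $\gamma_1\in K$. Given distinct $\gamma_1,\dots,\gamma_n\in K$, make the following choices, omitting conditions that involve $n-1$ when $n=1$.

1. For $j\le n$, choose $f_{n,j}\in\mathcal K$ whose transform is $1$ on an open neighbourhood of $\gamma_j$ and $0$ on open neighbourhoods of the other points. Put $\varepsilon_n=\big(n\sum_j\|f_{n,j}\|_{L_w^1}\big)^{-1}$.
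2. Put $C_n=C_{n-1}\cup L_n\cup C(\varepsilon_n)$.
3. Choose $0<\delta_n<\min\{\delta_{n-1}/2,\ \delta(\varepsilon_{n-1},C_n)\}$ so small that the closed balls $V_{n,j}$ of radius $\delta_n$ about $\gamma_j$ lie in the neighbourhoods from item 1.
4. Choose a new point $\gamma_{n+1}\in K$ within $\delta_n/2$ of $\gamma_{p(n)}$.

The closure $E$ of $\{\gamma_j\}$ is a perfect subset of $K$, hence a Cantor set. We have $V_{n+1,j}\subset V_{n,j}$ for $j\le n$, and $V_{n+1,n+1}\subset V_{n,p(n)}$. Consequently $E\subset\bigcup_{j\le n}V_{n,j}$ for every $n$.

Suppose $\operatorname{sp}u\subset E\setminus V_{n,p(n)}$. Then $u=\sum_{j\le n}f_{n,j}*u$, and the $j$th term has spectrum in $V_{n+1,j}$. Step 2 gives
$$\|u(t)\|\le n^{-1}\|u\|w(t)\qquad(t\in C_{n+1}\setminus C_n). \tag{8}$$

**Step 4: $E$ is a Loomis set.** Let $\phi$ be totally null, with spectrum in $E$. Suppose $\|\phi(t_k)\|\ge cw(t_k)$ for some $t_k\to\infty$ and $c>0$. After passing to a subsequence, we have $t_k\in C_{n_k+1}\setminus C_{n_k}$, $n_k\to\infty$, and $\gamma_{p(n_k)}\to\gamma$ for some $\gamma$.

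Consider the class
$$\mathcal F=\{u\in BUC_w(X):\|u(t_k+h)\|/w(t_k)\to0\text{ for every }h\}.$$
It contains $C_{w,0}(X)$. If $f\in\mathcal K$ and $\gamma\notin\operatorname{supp}\hat f$, then $\operatorname{supp}\hat f$ eventually misses $V_{n_k,p(n_k)}$. Applying (8) to each translate of $f*\phi$ shows that $f*\phi\in\mathcal F$.

Thus $\operatorname{sp}_{\mathcal F}\phi\subset\{\gamma\}$. Lemma 5 gives $\phi\in\mathcal F$, a contradiction. Therefore $\phi\in C_{w,0}(X)\subset AP_w(X)$. ∎

## 7. Proof of Theorem 4

Identify $\lambda\in\mathbb R$ with the character $e^{i\lambda t}$. Write $\alpha=N+\beta$, with $N$ an integer and $0<\beta<1$. For $s>0$ put $\omega(s)=\min(s^{1-\beta},s^{-\beta})$. For real $s$ put
$$H_m(s)=e^{is}-\sum_{l=0}^m\frac{(is)^l}{l!},\qquad h_j(s)=s^jH_{N-j}(s)\quad(0\le j\le N).$$
Taylor's formula gives
$$|h_j(s)|\le C|s|^\alpha\omega(|s|),\qquad |h_j'(s)|\le C|s|^N\le C(1+|s|^{-1})|s|^\alpha\omega(|s|). \tag{9}$$

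### 7.1 Gap series

Both implications use series of the form
$$F(t)=\sum_ke^{ia_kt}U_k(t),\qquad U_k(t)=\ell_k^{-\alpha}\sum_{j=0}^Nh_j(\ell_kt)\,y_{k,j}. \tag{10}$$
Here $a_k\in\mathbb R$, $y_{k,j}\in X$, and the numbers $\rho_k=\sum_j\|y_{k,j}\|$ satisfy
$$\sup_{r>0}\sum_{r\le\ell_k\le2r}\rho_k<\infty .$$

By (9), $\|U_k(t)\|\le C\rho_k|t|^\alpha\omega(\ell_k|t|)$. Summing over dyadic ranges shows that the series converges locally uniformly and that, for $T\ge1$,
$$\sum_k\|U_k(t)\|\le C|t|^\alpha,\qquad\sum_{\ell_k|t|\notin[1/T,T]}\|U_k(t)\|\le CT^{-\min(\beta,1-\beta)}|t|^\alpha. \tag{11}$$

The derivative estimate in (9) gives, for $|t|\ge1$,
$$\sum_k\|U_k'(t)\|\le C|t|^\alpha\sum_k\rho_k(\ell_k+|t|^{-1})\,\omega(\ell_k|t|)=O(|t|^{\alpha-\beta}),$$
because $\sum\rho_k\ell_k^{1-\beta}<\infty$. Hence, for each fixed $h$,
$$F(t+h)=\sum_ke^{ia_kh}e^{ia_kt}U_k(t)+o(|t|^\alpha)\qquad(|t|\to\infty). \tag{12}$$

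### 7.2 Condition 2 implies condition 1

Let $\kappa$ be the supremum in condition 2. Let $E$ be a compact null set with gaps $(a_k,b_k)$ of lengths $\ell_k$, and let $\phi\in BUC_w(X)$ have spectrum in $E$. We first expand $\phi$ in a gap series. This is a higher-order version of the familiar description of a Lipschitz function on a null set by its increments across the gaps.

The $X$-valued distribution $\langle S,g\rangle=(2\pi)^{-1}\int\hat g(s)\phi(s)\,ds$ is supported in $E$, and $\phi(t)=\langle S,e_t\rangle$, where $e_t(\xi)=e^{it\xi}$. For smooth $g$ supported in a fixed bounded interval, $|\hat g(s)|\le C\|g\|_{C^{N+2}}(1+|s|)^{-N-2}$. Rescaling gives
$$\|\langle S,g((\cdot-b)/r)\rangle\|\le Cr^{-\alpha}\|g\|_{C^{N+2}}\qquad(b\in\mathbb R,\ 0<r\le2\operatorname{diam}E). \tag{13}$$

**Moments to the right of a gap.** Let $1_k$ be the indicator of $((a_k+b_k)/2,\infty)$, which is smooth near $E$. Put $S_{k,j}=\langle S,(\xi-b_k)^j1_k\rangle$. We claim that
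$$\|S_{k,j}\|\le C\ell_k^{j-\alpha}\qquad(0\le j\le N). \tag{14}$$

Take a smooth $\eta$ equal to $0$ on $(-\infty,-3/4]$ and to $1$ on $[-1/4,\infty)$. Take a smooth $\zeta$ equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. The function $g_j(y)=y^j(\zeta(y)-\zeta(2y))1_{y>0}$ is smooth and supported in $[1/2,2]$, and
$$y^j\eta(y)=y^j\eta(y)\zeta(y)+\sum_{m\ge1}2^{mj}g_j(2^{-m}y).$$

Substitute $y=(\xi-b_k)/\ell_k$. Near $E$ we have $\eta(y)=1_k(\xi)$, and the terms with $2^m\ell_k>2\operatorname{diam}E$ vanish. So (13) gives $\|S_{k,j}\|\le C\sum_{m\ge0}(2^m\ell_k)^{j-\alpha}$. Since $j<\alpha$, this proves (14).

**The expansion.** Fix $t$, and let $T_c$ denote the Taylor polynomial of $e_t$ of degree $N$ at $c$. Differentiating at $b$ gives
$$T_b(\xi)-T_c(\xi)=e^{ict}\sum_{j=0}^N\frac{(it)^j}{j!}H_{N-j}((b-c)t)\,(\xi-b)^j. \tag{15}$$

For small $r$, delete the gaps longer than $r$ from $[\min E,\max E]$. There remain $O(\log(1/r))$ closed intervals, possibly degenerate, with left endpoints $\min E=c_0<c_1<\cdots$. Their mutual distances exceed $r$. Since $E$ is null, their total length is $\sum_{\ell_k\le r}\ell_k\le2\kappa r$.

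Near the $m$th interval, replace $e_t$ by $T_{c_m}$. After multiplication by a cutoff at scale $r$ and rescaling, the difference has $C^{N+2}$ norm $O(r^{N+1})$. By (13), the total error is $O(r^{1-\beta}\log(1/r))$. Summation by parts gives, as $r\to0$,
$$\phi(t)=\langle S,T_{c_0}\rangle+\sum_{m\ge1}\langle S,1_{k(m)}(T_{c_m}-T_{c_{m-1}})\rangle+o(1),$$
where $c_m=b_{k(m)}$ and $0\le a_{k(m)}-c_{m-1}\le2\kappa r$.

We have $c_m-c_{m-1}\le(2\kappa+1)\ell_{k(m)}$. By (14) and (15), the term belonging to the $k$th gap is therefore $O(\ell_k^{1-\beta})$, uniformly in $r$. These bounds are summable. Dominated convergence gives
$$\phi(t)=e^{ic_0t}P(t)+F(t),$$
where $P$ is a polynomial of degree at most $N$, and $F$ is the series (10) with $y_{k,j}=i^j\ell_k^{\alpha-j}S_{k,j}/j!$. These coefficients are bounded by (14), so Section 7.1 applies.

**Conclusion.** Suppose $\phi$ is totally ergodic. Since polynomials of degree at most $N$ are $o(w)$, it is totally null. If $\phi\notin C_{w,0}(X)$, choose $|t_n|\to\infty$ and unit functionals $x_n^*$ with $|x_n^*\phi(t_n)|\ge cw(t_n)$, where $c>0$. By (11), the measures
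$$\sigma_n=w(t_n)^{-1}\sum_ke^{ia_kt_n}\,x_n^*U_k(t_n)\,\delta_{a_k}$$
on $E$ are bounded. Pass to a subsequence with weak\* limit $\sigma$. By (12),
$$\int e^{i\xi h}\,d\sigma(\xi)=\lim_n\frac{x_n^*\phi(t_n+h)}{w(t_n)}\qquad(h\in\mathbb R). \tag{16}$$
In particular $\sigma\ne0$.

By (11) and condition 2, for each $\varepsilon>0$ there is an integer $n_\varepsilon$ such that every $\sigma_n$ is within $\varepsilon$ in norm of a measure supported on at most $n_\varepsilon$ points of $E$. This property passes to the weak\* limit. So $\sigma$ is purely atomic, and has an atom at some point $\lambda$.

Let $m_\mu$ be the multiplier of $M_\mu^\lambda$. By (16), the Fourier transform of $m_\mu\sigma$ is bounded by $\|M^\lambda_\mu[\phi]\|$. An atom of a measure is bounded by the supremum of its transform, and $m_\mu(\lambda)=1$. Hence
$$0<|\sigma(\{\lambda\})|\le\inf_\mu\|M^\lambda_\mu[\phi]\|=0,$$
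a contradiction. Thus $\phi\in C_{w,0}(X)\subset AP_w(X)$.

### 7.3 Condition 1 implies condition 2

Suppose condition 2 fails. Choose $r_n>0$ with $r_{n+1}\le r_n/(n+2)$, and sets $I_n$ of $n$ indices with $r_n\le\ell_k\le2r_n$ for $k\in I_n$. These sets are disjoint.

Choose distinct $s_k\in(0,1)$, $k\ge1$, so that the $s_k$ with $k\in I_n$ lie one in each interval $((i-1)/n,i/n)$. The function $\Phi(s)=\sum_{s_k<s}\ell_k$ is strictly increasing on $[0,1]$. Put $a_k=\Phi(s_k)$ and
$$E=\Big[0,\sum_k\ell_k\Big]\setminus\bigcup_k(a_k,a_k+\ell_k).$$
This is a compact null set with the prescribed gap lengths.

Choose $c>0$ such that $H_N$ has no zero on $[c,2c]$, and put $t_n=c/r_n$. For $k\in I_n$ let
$$U_k(t)=n^{-1}z_k\ell_k^{-\alpha}H_N(\ell_kt),$$
where $|z_k|=1$ is chosen so that $e^{ia_kt_n}U_k(t_n)>0$. Put $U_k=0$ for all other $k$.

The resulting series $F$ is of type (10). Its $k$th term has spectrum in $\{a_k,a_k+\ell_k\}$. Hence $\operatorname{sp}F\subset E$, and $F\in BUC_w$.

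At $t_n$, the block $I_n$ contributes at least $c't_n^\alpha$, with $c'>0$ independent of $n$. The other blocks contribute $o(t_n^\alpha)$, by (11). So $F\notin C_{w,0}$.

Fix $\lambda$ and $\mu$. The sums $\sum_n\omega(r_n|t|)$ are bounded, and each term tends to zero as $|t|\to\infty$. So (12) gives
$$\|M^\lambda_\mu[F]\|\le C\limsup_n\frac1n\sum_{k\in I_n}|m_\mu(a_k)|=C\int_0^1|m_\mu(\Phi(s))|\,ds,$$
with $C$ independent of $\mu$. The equality holds because the averages are Riemann sums of a bounded function with only countably many discontinuities.

The image of Lebesgue measure under $\Phi$ is atomless, so (3) shows that $F$ is totally null. By Lemma 6(i), $F\notin AP_w$. Hence $E$ is not a Loomis set. ∎
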